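\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,float,algpseudocode}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\hc}{\widehat c}
\newcommand{\adet}{\alpha_{\mathrm{det}}}
\newcommand{\arand}{\alpha_{\mathrm{rand}}}
\newcommand{\Levels}{\textnormal{\textsc{Levels}}}
\newcommand{\Height}{\textnormal{\textsc{Height}}}
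\title{Online Covering with Maximum Delay:\\
Arbitrary Batch Routines and Convex Penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online covering where a service is charged a subadditive
purchase cost and a penalty for the longest wait in its batch. For the
linear penalty, Lu, Ren, and Liu obtained the deterministic ratio $\rho+1$
and the randomized ratio $1/(1-e^{-1/\rho})$ from a monotone subadditive
lower bound that can be rounded within a factor $\rho$. We obtain the same
ratios from any $\rho$-approximation algorithm, and we prove the converse.
The best polynomial-time ratios are exactly $\alpha+1$ and
$1/(1-e^{-1/\alpha})$, where $\alpha$ is the deterministic or randomized
approximation threshold of the static problem. With known hardness results,
this answers their question on vertex cover: neither $3$ nor
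$\sqrt e/(\sqrt e-1)$ can be lowered by a constant. We also extend the
guarantees to every convex penalty, with ratios $2\rho+1$ and
$1/(1-e^{-1/(2\rho)})+\eps$. A lower bound of $2\rho$ shows that the
doubling of $\rho$ is necessary.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An online covering algorithm decides when to serve its pending requests
and what to buy for them. We consider the objective in which buying $S$ at
time $t$, for a batch whose oldest request arrived at time $b$, costs
\[
    c(S)+f(t-b).
\]
Here $f$ is a waiting penalty, and the total cost is the sum over all
services. The least cost $\kappa(A)$ of covering a set $A$ of request types
is subadditive.

How much must an online algorithm know about $\kappa$, and how much does it
lose by being unable to compute it? For $f(x)=x$, Lu, Ren, and
Liu~\cite{lrl} give ratios $\rho+1$ and $1/(1-e^{-1/\rho})$ under an oracle
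contract. The oracle provides a monotone function $g\le\kappa$ and a
purchase of cost at most $\rho g(A)$. Their randomized result also needs
$g$ to be subadditive. Linear-programming relaxations meet this contract,
but a general approximation algorithm supplies no such function. We show
that the function is unnecessary, and that static approximability alone
determines the best efficient competitive ratios.

Weighted vertex cover illustrates both directions. Requests are edges, and
a service buys vertices. On planar graphs, an approximation scheme now
gives online ratios arbitrarily close to $2$ and $e/(e-1)$. On general
graphs, \cite{lrl} asks whether an efficient algorithm can beat the ratios
$3$ and $\sqrt e/(\sqrt e-1)$ of LP rounding. We show that any constant
improvement would approximate static vertex cover within a factor below two.

Nonlinear penalties are explicitly left outside the scope of~\cite{lrl}.
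We handle all convex ones, such as $x^2$ or a free grace period followed by
a linear charge.

\subsection{Results and scope}

A \emph{$\rho$-routine} returns, for every $A$, a purchase that covers $A$
and costs at most $\rho\kappa(A)$. For $x>0$ and an integer $K\ge1$, put
\[
 R_K(x)=\frac1{1-\bigl(1+\frac1{xK}\bigr)^{-K}},
 \qquad
 R_\infty(x)=\frac1{1-e^{-1/x}}.
\]
Then $R_1(x)=x+1$, and $R_K(x)\le R_\infty(x)+1/K$ by~\eqref{eq:rate} below.

\begin{theorem}[Arbitrary routines and convex penalties; informal]
\label{thm:intro}
For every $\rho$-routine and every $K\ge1$, a random choice among $K$
deterministic online algorithms has strict competitive ratio $R_K(\rho)$
for the linear penalty and $R_K(2\rho)$ for every convex penalty. For the
linear penalty, the limit $R_\infty(\rho)$ is also attained.
\end{theorem}

The case $K=1$ is deterministic. Every oracle of~\cite{lrl} is a
$\rho$-routine, so Theorem~\ref{thm:intro} contains the main theorem of that
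paper. For finite $K$ no real number has to be sampled. With the linear
penalty this gives ratio $R_\infty(\rho)+\eps$ in the bit model, whereas the
randomized algorithm of~\cite{lrl} is stated for real arithmetic.

\begin{theorem}[Polynomial-time ratios; informal]
\label{thm:introconverse}
Let a covering problem have polynomial-time approximation thresholds
$\adet$ and $\arand$ for deterministic and randomized algorithms. With the
linear penalty, the infimal strict ratios of polynomial-time online
algorithms are $\adet+1$ and $R_\infty(\arand)$, respectively.
\end{theorem}

Theorem~\ref{thm:introconverse} uses no complexity assumption. The reduction
in~\cite{lrl} turns online ratio $R$ into static ratio $R$, which for vertex
cover cannot exclude any online ratio $R\ge2$. Ours also recovers the loss
caused by waiting. Table~\ref{tab:results} lists some consequences.

For convex penalties our bounds are close to optimal, but do not match.
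Theorem~\ref{thm:convexlower} gives a lower bound of $2\rho$ for randomized
algorithms that buy through the routine. The deterministic upper bound
exceeds it by $1$, and the randomized one by less than $0.55$ for large $K$.
In particular, the constant $e/(e-1)$ fails for convex penalties even with
exact optimization.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lcccl@{}}
\toprule
Service system / penalty & $\rho$ & Deterministic & Randomized & Lower bound\\
\midrule
Subadditive / linear & any & $\rho+1$ & $R_\infty(\rho)$ & Theorem~\ref{thm:equiv}\\
Subadditive / convex & any & $2\rho+1$ & $R_\infty(2\rho)+\eps$ & $2\rho$\\
General VC / linear & $2$ & $3$ & $\sqrt e/(\sqrt e-1)$ & matching$^*$\\
Rank-$r$ VC, $r\ge4$ / linear & $r$ & $r+1$ & $R_\infty(r)$ & matching$^*$\\
Planar VC / linear & $1+\eps$ & $2+\eps$ & $e/(e-1)+\eps$ & $2$ and $e/(e-1)$\\
Steiner tree / linear & $\ln4+\eps$ & $2.39$ & $1.95$ & $2$ and $e/(e-1)$\\
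\bottomrule
\end{tabular}
\caption{Strict ratios; randomized ratios are for an oblivious adversary.
In the starred rows the upper bounds are from~\cite{lrl}, and the new lower
bounds hold for polynomial-time algorithms unless
$\mathrm{NP}\subseteq\mathrm{BPP}$. The lower bounds in the last two rows
are from~\cite{lrl}.}
\label{tab:results}
\end{table}

\subsection{Algorithms and analysis}

For the linear penalty, the contract can be dropped after a change of
analysis. The randomized proof in~\cite{lrl} applies subadditivity to a
potential built from $g$. We charge each virtual batch directly to offline
purchases, so that only the true cost $\kappa$ has to be subadditive.

Convex penalties need a new algorithm. Merging two overlapping services can
now increase the delay charge, so the consecutive-batch normal form
of~\cite{lrl} is unavailable. Moreover, older queues accumulate delay faster
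than younger ones. We simulate $K$ schedules, called levels, whose queues
need not be nested. Each level has a counter that pays for its purchases.
The counter grows by the amount by which the level's delay rate exceeds the
rates of all lower levels. These increments telescope in two useful ways.
The first $k$ counters pay for the delay of level $k$, and the offline delay
pays for all growth in batches that lie inside offline waiting intervals.

For the converse, we release the same static instance many times and record
what the online algorithm plans to buy. Unless one of its plans is a good
cover, the one-type timing adversaries apply with an inflated purchase price.

\subsection{Related work}

The closest work is~\cite{lrl}, which extends the submodular results of Lu,
Ren, Liu, and Tang~\cite{lrlt}. From~\cite{lrl} we take the model, the idea
of a virtual process independent of the random seed, the \Height{}
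algorithm, and the charging argument in Lemma~\ref{lem:charge}(a). For $K=1$
and the linear penalty, our algorithm is essentially their threshold rule.
Variants with a moving server~\cite{service} or with
capacities~\cite{capacity} lie outside this static model.

The one-type problem is the maximum-delay acknowledgment problem of Dooly,
Goldman, and Scott~\cite{dooly}. Geometric mixing weights are classical in
ski rental~\cite{kmmo}. Karlin, Kenyon, and Randall~\cite{kkr} relate the
delay of one threshold to the purchases of other thresholds, and our
accounting follows that pattern. The inputs in our reductions adapt the
one-type lower bounds of~\cite{dooly,seiden,lrl}.

Bhore, Paw{\l}owski, and Umboh~\cite{bhore} allow an arbitrary monotone delay
charge per batch and one request type. They show that the deterministic
ratio is $\Theta(\log n)$ for $n$ requests. Their lower bound uses charges
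that depend only on the longest wait, so a constant ratio requires some
restriction on $f$. For request-additive delay, Azar and
Touitou~\cite{at} use offline approximation algorithms as black boxes and
lose a logarithmic factor.

\paragraph{Organization.}
Sections~\ref{sec:model} and~\ref{sec:offline} set up the model and the
comparison with offline schedules. Sections~\ref{sec:levels}
and~\ref{sec:height} prove Theorem~\ref{thm:intro}.
Section~\ref{sec:poly} proves Theorem~\ref{thm:introconverse}, and
Section~\ref{sec:convexlower} proves the convex lower bound.
Section~\ref{sec:applications} treats specific covering problems.

\section{Static Services and Batch Routines}
\label{sec:model}

\subsection{Service model}

A \emph{service system} has a finite set $U$ of types and a finite family of
actions. An action $S$ has a cost $c(S)\ge0$ and covers a fixed set of types.
An input is a finite set of requests, each with a type and an arrival time.
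The distinct arrival times are called \emph{epochs}, and $n$ is their number.
Executing $S$ at time $t$ serves all pending requests of the covered types.
If the oldest of them arrived at $b$, the service costs $c(S)+f(t-b)$ and has
\emph{waiting interval} $[b,t]$. Services that serve nothing are omitted.
Arrivals at time $t$ precede services at time $t$. All requests must be
served, and the end of the input is not announced.

The penalty $f:[0,\infty)\to[0,\infty)$ is convex, nondecreasing, and not
identically zero, with $f(0)=0$. Its right derivative $f'$ is nonnegative and
nondecreasing, $f(x)=\int_0^xf'$, and $f(x)\to\infty$. The \emph{linear
penalty} is $f(x)=x$. We set
\[
 \chi=1\ \text{ for the linear penalty},\qquad \chi=2\ \text{ otherwise}.
\]

Let $\kappa(A)$ be the least cost of one action covering $A\subseteq U$.
This function is monotone. We assume that it is finite and that
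$\kappa(A\cup B)\le\kappa(A)+\kappa(B)$. Zero-cost types can be served on
arrival for free, so we also assume $\kappa(A)>0$ for $A\ne\varnothing$.
A function of type sets is applied to a set of requests through its types.

\subsection{Routines and competitive guarantees}

\begin{definition}[Batch routine]
For $\rho\ge1$, a \emph{$\rho$-routine} maps every nonempty $A\subseteq U$
to an action that covers $A$ and has cost $\hc(A)\le\rho\kappa(A)$.
\end{definition}

The function $\hc$ may be neither monotone nor subadditive. An online
algorithm has \emph{strict ratio} $R$ if $\E[\ALG]\le R\OPT$ on every input
that is fixed independently of its random choices.

\section{Offline Structure}
\label{sec:offline}

Fix any feasible offline schedule. Let its $i$th service have purchase cost
$c_i$ and waiting interval $J_i=[a_i,t_i]$. Write
\[
 P=\sum_ic_i,\qquad D=\sum_if(t_i-a_i),\qquad V=\bigcup_iJ_i.
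\]
The schedule costs $P+D$. Its waiting intervals may overlap arbitrarily.

\begin{lemma}[Purchase charging]
\label{lem:charge}
Let $B$ be a nonempty set of requests that arrive during $I=[b,y]$.
\begin{enumerate}
\item[(a)] If $y\notin V$, then $\kappa(B)\le\sum_{i:\,t_i\in I}c_i$.
\item[(b)] If no $J_i$ contains $I$, then
$\kappa(B)\le\sum_{i:\,a_i\in I\text{ or }t_i\in I}c_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that service $i$ serves a request of $B$. Then $J_i$ contains the
arrival time of this request and therefore meets $I$. In case (a), $J_i$
avoids $y$, so $t_i\in I$. In case (b), $J_i$ meets $I$ without containing
it, so an endpoint of $J_i$ lies in $I$. Thus the services in each sum
together serve all of $B$. Service $i$ pays at least the $\kappa$-value of
the part of $B$ that it serves, and subadditivity finishes the proof.
\end{proof}

\section{A Level Algorithm}
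\label{sec:levels}

\subsection{Virtual queues and counters}

Fix $K\ge1$ and put $s=\chi\rho K$. Each level $k\in\{1,\dots,K\}$ has a
queue $Q_k$ and a counter $z_k$. Every request joins all $K$ queues. If
$Q_k$ is nonempty and its oldest request arrived at $b_k$, the level has
\emph{delay rate} $r_k(t)=f'(t-b_k)$. An empty level has $r_k(t)=0$. Put
$w_0=0$ and $w_k=\max_{j\le k}r_j$. The counters grow according to
\begin{equation}
 \frac{dz_k}{dt}=w_k-w_{k-1}=\max\{0,\,r_k-w_{k-1}\}.
 \label{eq:growth}
\end{equation}
A level serves its whole queue when $sz_k$ covers the price quoted by the
routine. The real schedule copies one level, drawn with probabilities
\begin{equation}
 \pi_k=\frac{R\lambda^{K-k}}{s+1},\qquad\text{where }\
 \lambda=\frac s{s+1}\ \text{ and }\ R=\frac1{1-\lambda^K}=R_K(\chi\rho).
 \label{eq:weights}
\end{equation}
Summing the geometric series gives
\begin{equation}
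 \sum_{k\ge j}\pi_k=R\bigl(1-\lambda^{K-j+1}\bigr),
 \qquad s\pi_j=R\lambda^{K-j+1}.
 \label{eq:tail}
\end{equation}
In particular, the $\pi_k$ sum to one.

\begin{algorithm}[htbp]
\caption{\Levels$(K)$}
\begin{algorithmic}[1]
\State Draw $k^*$ from~\eqref{eq:weights}. Start with empty queues and zero counters.
\State At an epoch, add the new requests to each $Q_k$ and call the routine on each $Q_k$.
\State Let the counters grow by~\eqref{eq:growth}.
\State When $Q_k\ne\varnothing$ and $sz_k\ge\hc(Q_k)$, tested after any arrivals, \emph{serve level $k$}:
\State \quad if $k=k^*$, execute the action returned for $Q_k$;
\State \quad in either case, set $Q_k\gets\varnothing$ and $z_k\gets0$.
\end{algorithmic}
\end{algorithm}

A level is served at most once from one epoch to the next, so there are
finitely many events. Between events the counters are continuous. After the
last epoch, the counter of the lowest nonempty level $k$ grows at rate
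$f'(t-b_k)$, whose integral diverges. Hence the levels empty in finite time,
and each of them defines a feasible schedule. None of these schedules depends
on $k^*$. The routine is called $Kn$ times.

A \emph{batch} of level $k$ is the content of $Q_k$ at one of its services.
The closed waiting intervals of the batches of one level are pairwise
disjoint, because arrivals precede services at equal times. Let $Z_k$ be the
total growth of $z_k$ over the whole input, and let $Z=\sum_kZ_k$.

\begin{lemma}[Cost of one level]
\label{lem:level}
The schedule of level $k$ costs at most $sZ_k+\sum_{j\le k}Z_j$.
\end{lemma}

\begin{proof}
Each purchase costs at most $s$ times the counter value that is then reset.
So the purchases cost at most $sZ_k$. A batch with waiting interval $[b,t]$
has delay charge $f(t-b)=\int_b^tr_k$. By~\eqref{eq:growth}, the total delay
charge is $\int r_k\le\int w_k=\sum_{j\le k}Z_j$.
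\end{proof}

\subsection{Counter growth as a lower bound}

At every time $y$ in the waiting interval of a batch, including its last
instant before the reset,
\begin{equation}
 z_k(y)\le\frac{\kappa(Q_k(y))}{\chi K}.
 \label{eq:counter}
\end{equation}
Indeed, the counter starts at zero and grows only while it is below
$\hc(Q_k)/s\le\kappa(Q_k)/(\chi K)$. An arrival may lower $\hc(Q_k)$, but it
cannot lower $\kappa(Q_k)$.

\begin{lemma}[Counter certificate]
\label{lem:certificate}
For every feasible offline schedule, $Z\le P+D$.
\end{lemma}

\begin{proof}
\emph{Linear penalty.} The counters grow at total rate $w_K\le1$. Their
growth during $V$ is therefore at most $|V|\le D$. Now take a batch of level
$k$ with waiting interval $I$. For every $y\in I\setminus V$,
inequality~\eqref{eq:counter} and Lemma~\ref{lem:charge}(a) give
\[
 z_k(y)\le\frac1K\sum_{i:\,t_i\in I}c_i.
\]
The growth of $z_k$ during $I\setminus V$ is at most the supremum of these
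values $z_k(y)$, and is zero if there is no such $y$. The waiting intervals
of one level are disjoint, so each level grows by at most $P/K$ outside $V$.
Summing over the levels gives $Z\le D+P$.

\emph{Convex penalty.} Call a batch \emph{inner} if its waiting interval is
contained in some $J_i$, and \emph{outer} otherwise. By~\eqref{eq:counter}
and Lemma~\ref{lem:charge}(b), the growth in an outer batch with waiting
interval $I$ is at most
\[
 \frac1{2K}\sum_{i:\,a_i\in I\text{ or }t_i\in I}c_i.
\]
Within one level, an index $i$ occurs for at most two batches. The outer
batches of all levels thus account for growth at most $P$.

For the inner batches, fix a time $y$ at which no event occurs. Consider the
levels that are in an inner batch and have positive growth rate at $y$. If
there are any, let $k$ be the highest. Their total rate is at most
\[
 \sum_{j\le k}\bigl(w_j(y)-w_{j-1}(y)\bigr)=w_k(y)=f'(y-b_k),
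\]
where the last equality holds because $w_k(y)>w_{k-1}(y)$. Since the batch of
level $k$ is inner, some $J_i$ contains $[b_k,y]$. Then $a_i\le b_k$, and
convexity gives $f'(y-b_k)\le f'(y-a_i)$. So the total rate in inner batches
is at most $\sum_{i:\,y\in J_i}f'(y-a_i)$. The integral of this sum over $y$
is $D$.
\end{proof}

\subsection{Expected cost}

\begin{theorem}[Level bound]
\label{thm:levels}
With any $\rho$-routine, \Levels$(K)$ has strict ratio $R_K(\chi\rho)$.
In particular, \Levels$(1)$ is deterministic and has strict ratio
$\chi\rho+1$.
\end{theorem}

\begin{proof}
The values $Z_j$ do not depend on $k^*$. Lemma~\ref{lem:level}
and~\eqref{eq:tail} give
\[
 \E[\ALG]\le\sum_k\pi_k\Bigl(sZ_k+\sum_{j\le k}Z_j\Bigr)
 =\sum_jZ_j\Bigl(s\pi_j+\sum_{k\ge j}\pi_k\Bigr)=RZ.
\]
By Lemma~\ref{lem:certificate}, $Z\le\OPT$.
\end{proof}

To compare with the limit, use $\ln(1+u)\ge u/(1+u)$ to get
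$K\ln(1+\frac1{xK})\ge1/(x+1/K)$. Also
$R_\infty'(x)=\bigl(2x\sinh\frac1{2x}\bigr)^{-2}\in(0,1)$. Hence
\begin{equation}
 R_K(x)\le R_\infty(x+1/K)\le R_\infty(x)+1/K.
 \label{eq:rate}
\end{equation}
The derivative bound also gives $R_\infty(x)-x\le R_\infty(2)-2<0.55$ for
$x\ge2$.

\begin{lemma}[Randomized routines]
\label{lem:randomroutine}
Suppose that a randomized routine always covers $A$ and satisfies
$\E[\hc(A)]\le\rho\kappa(A)$. For $0<\eps\le1$, \Levels$(K)$ can be run with
strict ratio $(1+2\eps)R_K(\chi\rho)$, using
$O(\eps^{-1}\log((j+1)/\eps))$ runs of the routine for its $j$th call.
\end{lemma}

\begin{proof}
Answer the $j$th call by the cheapest of $m_j\ge2$ independent runs, where
$(1+\eps)^{1-m_j}\le\eps/(j(j+1))$. Let $X_j$ be the returned cost divided
by $\rho\kappa(A)$, for the queried set $A$. Given the earlier calls,
Markov's inequality yields $\Prob(X_j>x)\le x^{-m_j}$. Thus
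\[
 \E[\max\{0,X_j-1-\eps\}]\le\int_{1+\eps}^\infty x^{-m_j}\,dx
 \le\frac\eps{j(j+1)},
\]
and $\xi=\max\{1,X_1,X_2,\dots\}$ has mean at most $1+2\eps$. Condition on
all runs; they are independent of $k^*$. Inequality~\eqref{eq:counter} holds
with an extra factor $\xi$, so the proof of Lemma~\ref{lem:certificate}
gives $Z\le\xi P+D$. The conditional expected cost is at most $RZ$, as
before. Now average over the runs.
\end{proof}

\section{The Limiting Ratio for the Linear Penalty}
\label{sec:height}

To attain $R_\infty(\rho)$ exactly, we run the \Height{} algorithm
of~\cite{lrl} with $g=\hc/\rho$. We know only that $0<g\le\kappa$.

Each request receives height zero on arrival. Requests with the same height
below one form a block. The lowest block $B$ rises at speed $1/g(B)$, while
the other blocks rest. Blocks merge when they meet, and a block is removed at
height one. Every epoch creates one block, and every merge or removal
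destroys one. The process therefore consists of at most $2n$ phases, each
with a fixed rising block and one call of the routine.

Draw $\Theta\in(0,1)$ once, with distribution function
$q(h)=(e^{h/\rho}-1)/(e^{1/\rho}-1)$. Whenever a pending request reaches
height $\Theta$, serve the whole pending queue through the routine. Services
do not affect heights. This rule is feasible for every value of $\Theta$.

\begin{theorem}[Height bound]
\label{thm:height}
For the linear penalty and any $\rho$-routine, this algorithm has strict
ratio $R_\infty(\rho)$.
\end{theorem}

\begin{proof}
Fix the input, and ignore the finitely many heights at which a phase starts
or ends. Let $\theta$ be any other height. When the rising block $B$ passes
$\theta$, all other requests are strictly higher. By induction over these
passages, if $\Theta=\theta$ then the pending requests are those below
$\theta$, and each passage serves exactly the rising block.

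Let $\nu(\theta)$ be the sum of $g(B)$ over the passages of $\theta$. Since
$dt=g(B)\,dh$ within a phase, the rising block spends total time
$\int_0^\theta\nu$ below $\theta$. Threshold $\theta$ therefore pays
$\rho\nu(\theta)$ for purchases and $\int_0^\theta\nu$ for delay. As
$\rho q'+1-q=R_\infty(\rho)$ identically,
\[
 \E[\ALG]=\int_0^1\nu(h)\bigl(\rho q'(h)+1-q(h)\bigr)\,dh=R_\infty(\rho)L,
\]
where $L=\int_0^1\nu$ is the total time during which some block rises.

The part of this time inside $V$ is at most $D$. The part outside $V$ equals
$\int_0^1\nu_0$, where $\nu_0(\theta)$ sums $g(B)$ only over passages at
times outside $V$. For fixed $\theta$, the passages are the services of
threshold $\theta$, so their waiting intervals are disjoint. Since
$g\le\kappa$, Lemma~\ref{lem:charge}(a) gives $\nu_0(\theta)\le P$. Hence
$L\le P+D$ for every offline schedule.
\end{proof}

Theorems~\ref{thm:levels} and~\ref{thm:height} together prove
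Theorem~\ref{thm:intro}.

\section{Matching Lower Bounds in Polynomial Time}
\label{sec:poly}

Throughout this section the penalty is linear.

\subsection{Computational model}

A \emph{covering class} is a nonempty set of encoded service systems with
the following properties, where $\ell$ is a polynomial in the encoding length.
\begin{enumerate}
\item There are between $1$ and $\ell$ types, and actions are strings of
length at most $\ell$. The cost of an action and the types it covers are
computable in polynomial time.
\item An action that covers some type has a rational cost in
$[2^{-\ell},2^\ell]$.
\item Two actions can be \emph{merged} in polynomial time into one that
covers the types of both, at no more than their total cost.
\end{enumerate}
For vertex cover, set cover, and Steiner tree, merging is set union.

The static problem is to find a cheapest action covering a given nonempty
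$A\subseteq U$. Let $\adet$ be the infimum of the constants $\rho\ge1$ for
which it has a deterministic polynomial-time $\rho$-approximation. Define
$\arand$ likewise for randomized algorithms that always cover $A$ and have
expected cost at most $\rho\kappa(A)$. An infimum over the empty set is
$\infty$, and $R_\infty(\infty)=\infty$.

An online algorithm is \emph{polynomial-time} if after each epoch it outputs
a \emph{plan}, in time polynomial in the length of the system and of the
arrivals so far. The plan is the list of actions, with rational times, that
clears the queue if nothing else arrives. It is followed until the next
epoch and then replaced. Randomized algorithms use fair coins.

\begin{theorem}[Polynomial-time ratios]
\label{thm:equiv}
For every covering class, the infimum of the strict ratios of
polynomial-time online algorithms is $\adet+1$ for deterministic algorithms
and $R_\infty(\arand)$ for randomized algorithms.
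\end{theorem}

We prove the theorem after the two reductions. In both, $A$ is the static
instance, $\kappa=\kappa(A)$, and a \emph{release} is the simultaneous
arrival of one request of each type in $A$. The plan made after a release
must cover all of $A$. We write $S_i$ for the merge of all actions in the
plan made after the $i$th release. Thus $S_i$ covers $A$ and costs no more
than the purchases in that plan.

\subsection{Deterministic algorithms}

\begin{proposition}
\label{prop:det}
A deterministic polynomial-time online algorithm with strict ratio $R$ yields
a deterministic polynomial-time $(R-1+\eps)$-approximation, for every
$\eps>0$.
\end{proposition}

\begin{proof}
Let $m=\lceil2/\eps\rceil$ and $\delta=2^{-\ell}/m\le\kappa/m$. Make $m$
releases, the first at time zero. Let $x_i$ be the time from release $i$ to
the end of its plan. Make the next release at the first multiple of $\delta$
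strictly after that end. The guarantee on the first $i$ releases gives
$x_i\le Rm2^\ell$. So all release times have polynomial bit length, and the
simulation takes polynomial time.

Every plan is executed in full. With $X=\sum_ix_i$, we get
$\ALG\ge\sum_ic(S_i)+X$. Serving each release at once shows
$\OPT\le m\kappa$. Serving everything at the last release shows
$\OPT\le\kappa+X+m\delta\le X+2\kappa$. Consequently
\[
 \sum_{i=1}^mc(S_i)\le R\OPT-X\le(R-1)\OPT+2\kappa\le\bigl((R-1)m+2\bigr)\kappa.
\]
The cheapest $S_i$ costs at most $(R-1+\eps)\kappa$.
\end{proof}

\subsection{Randomized algorithms against an oblivious adversary}

\begin{proposition}
\label{prop:rand}
Suppose that a randomized polynomial-time online algorithm has strict ratio
$R$, and let $\rho>0$ satisfy $R_\infty(\rho)>R$. For every $\eps>0$, a
randomized polynomial-time algorithm always covers $A$ and has expected cost
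at most $((1+\eps)\rho+\eps)\kappa$.
\end{proposition}

\begin{proof}
We may assume that $\eps$ is rational. Since $R(1-e^{-1/\rho})<1$, we can fix
an integer $m$, a power of two $N\ge2$, and $\eta>0$ such that
\begin{equation}
 \frac R{1-1/N}\Bigl(\frac1{\rho m}+e^{1/N}\bigl(1-e^{-1/\rho}\bigr)\Bigr)\le1-\eta.
 \label{eq:eta}
\end{equation}
For a rational target $\mu>0$, perform the following experiment. Put
$\delta=\mu/N$ and $\gamma=1-1/N$. Let $Y$ be a positive integer variable
with $\Prob(Y>j)=\gamma^j$, and let $G=\delta\min\{Y,N^2\}$. This variable
can be sampled with a constant number of fair coins. Make $m+1$ releases,
separated by independent copies $G_1,\dots,G_m$ of $G$. Return the cheapest
of $S_1,\dots,S_m$, and call its cost $C$.

\emph{Online cost.} The total delay charge is at least the time during which
the queue is nonempty. Let $T_i$ be the time from release $i$ to the end of
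its plan. From release $i$ until just before release $i+1$, this busy time
and the purchases contribute at least
\begin{equation}
 \min\{T_i,G_i\}+c(S_i)\ind\{T_i<G_i\}.
 \label{eq:gap}
\end{equation}
The gap $G_i$ is independent of $T_i$ and $S_i$. Condition on these two, and
put $j=\lfloor T_i/\delta\rfloor$. If $j<N^2$, then
$\Prob(T_i<G_i)=\gamma^j$ and
$\E[\min\{T_i,G_i\}]\ge\delta\,\E[\min\{j,Y\}]=\mu(1-\gamma^j)$. In this case
\eqref{eq:gap} has mean at least $\min\{\mu,c(S_i)\}$. If $j\ge N^2$, its
mean is $\E[G]=\mu(1-\gamma^{N^2})\ge(1-1/N)\mu$. Summing over the gaps,
\begin{equation}
 \E[\ALG]\ge m(1-1/N)\,\E[\min\{\mu,C\}].
 \label{eq:alglower}
\end{equation}

\emph{Offline cost.} Cut the input at the gaps longer than $\kappa$, and
serve each part at its last release. This shows
$\OPT\le\kappa+\sum_i\min\{G_i,\kappa\}$. For $x\ge0$ we have
$\Prob(G>x)\le\gamma^{\lfloor x/\delta\rfloor}\le e^{1/N}e^{-x/\mu}$.
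Integrating over $[0,\kappa]$ gives
\begin{equation}
 \E[\OPT]\le\kappa+me^{1/N}\mu\bigl(1-e^{-\kappa/\mu}\bigr).
 \label{eq:optupper}
\end{equation}

The input is independent of the algorithm's coins, so
$\E[\ALG]\le R\,\E[\OPT]$. If $\mu\ge\rho\kappa$, then
\eqref{eq:eta}, \eqref{eq:alglower}, and~\eqref{eq:optupper} imply
$\E[\min\{\mu,C\}]\le(1-\eta)\mu$. Hence $\Prob(C<\mu)\ge\eta$.

\emph{The static algorithm.} Try every integer power $\mu$ of $1+\eps$ in
$[\rho2^{-\ell},(1+\eps)\rho2^\ell]$. There are $O(\ell)$ such targets, each
of polynomial bit length. Repeat the experiment $r=O(\ell)$ times for each,
where $(1-\eta)^r\le\eps4^{-\ell}$, and output the cheapest action found.
One target lies in $[\rho\kappa,(1+\eps)\rho\kappa]$. So the output costs at
most $(1+\eps)\rho\kappa$, except with probability $\eps4^{-\ell}$. It never
costs more than $2^\ell\le4^\ell\kappa$.
\end{proof}

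\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Proposition~\ref{prop:det} shows that a deterministic ratio $R$ satisfies
$R\ge\adet+1$. Suppose that a randomized ratio $R$ is less than
$R_\infty(\arand)$. The function $R_\infty$ is continuous, increasing, and
unbounded, so $R_\infty(\rho)>R$ for some $0<\rho<\arand$. For small $\eps$,
Proposition~\ref{prop:rand} then gives a static ratio below $\arand$, which
is impossible.

For the upper bounds, run \Levels$(K)$ with constant $K$ and rational $\rho$.
Its plan is obtained by simulating at most $K$ further services, with no new
calls of the routine. Only the lowest nonempty level grows, at rate one.
Thus every time and counter value arises from the epochs and the numbers
$\hc(Q_k)/s$ by additions and subtractions. Its denominator divides the
product of the denominators of these $O(Kn)$ numbers, and its magnitude is at
most the last epoch plus $K2^\ell$. All bit lengths are therefore polynomial.
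Taking $K=1$ gives the deterministic claim.

For the randomized claim, use Lemma~\ref{lem:randomroutine}
and~\eqref{eq:rate}. Replace the $\pi_k$ by a dyadic distribution with
probabilities at most $(1+\eps)\pi_k$. This multiplies the expected cost by
at most $1+\eps$. The resulting ratios approach $R_\infty(\arand)$ as
$K\to\infty$, $\eps\to0$, and $\rho\downarrow\arand$.
\end{proof}

\section{A Lower Bound for Convex Penalties}
\label{sec:convexlower}

The factor $\chi=2$ arose because an offline waiting interval has two
endpoints. We now show that this loss belongs to the problem. The
construction hides an optimal schedule whose waiting intervals overlap
heavily.

\begin{theorem}
\label{thm:convexlower}
For every $\rho\ge1$ and $\eps>0$ there are a subadditive service system, a
$\rho$-routine, and a penalty $f(x)=x^p$ with the following property. Every
randomized online algorithm that executes only actions returned by the
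routine has ratio at least $2\rho-\eps$, even with an additive constant.
For $\rho=1$, the bound holds for all randomized online algorithms.
\end{theorem}

\begin{proof}
Fix an integer $k\ge2$, and put $T=k^2$ and $\tau=1/(k-\frac12)$. Since
$(k-1)\tau<1<k\tau$, we can choose an integer $p$ with
\begin{equation}
 ((k-1)\tau)^p\le1/k,\qquad(k\tau)^{p-1}\ge6\rho T.
 \label{eq:exponent}
\end{equation}

\emph{The system.} Take a complete $k$-ary tree of depth $T+k-1$. For a node
$v$ of depth less than $T$, a \emph{chain below $v$} is a downward path of
$k$ nodes that starts at a child of $v$. Let $\Delta(v)$ be the union of
these chains. Create a type $(v,F)$ for every $F\subseteq\Delta(v)$ that
meets all chains below $v$, and let $C(v)$ be the set of these types. A node
$u$ covers $(v,F)$ if $u\in F$. As in blocking duality~\cite{ef},
\begin{equation}
 \text{a node set $H$ covers $C(v)$ if and only if $H$ contains a chain below $v$.}
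 \label{eq:blocker}
\end{equation}
Indeed, a chain meets every $F$. If $H$ contains no chain, then
$(v,\Delta(v)\setminus H)$ is a type that $H$ does not cover.

Each node is sold in two copies, at prices $1$ and $\rho$, and an action buys
any set of copies. The cost $\kappa$ is subadditive. The routine returns a
smallest cover, using the copies of price $\rho$. The online algorithm
therefore pays $\rho$ per node. For $\rho=1$ every algorithm does so.

\emph{The input.} Divide time into $m$ frames of length $(T+k)\tau$, and
measure time within a frame from its start. For each frame, independently
draw a uniform root-to-leaf path $v_0,\dots,v_{T+k-1}$. At time $i\tau$, for
$1\le i\le T$, release \emph{cohort $i$}, which has one request of each type
in $C(v_{i-1})$. \emph{Step $d$} is the interval $[d\tau,(d+1)\tau)$.

An offline schedule buys $v_d$ at time $d\tau$ and price $1$, for
$1\le d\le T+k-1$. By~\eqref{eq:blocker}, cohort $i$ is cleared by time
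$(i+k-1)\tau$. By~\eqref{eq:exponent}, the cost per frame is at most
$(T+k-1)(1+1/k)\le(k+1)^2$.

\emph{Late frames.} Fix the coins of the online algorithm. Call a frame
\emph{late} if one of its requests waits at least $k\tau$. A service whose
longest wait is $W\ge k\tau$ pays $W^p\ge6\rho TW$. Its waiting interval
meets at most $W+2\le3W$ frames. So the delay charges suffice to assign
$2\rho T$ to every late frame.

\emph{Other frames.} In a frame that is not late, \eqref{eq:blocker} shows
that for each $i$ the nodes bought in steps $i,\dots,i+k-1$ contain a chain
below $v_{i-1}$. We count the purchases in this frame by depth, with
multiplicity. Let $k\le d\le T$. Cohort $d-k+1$ forces a purchase at depth
$d$ no later than step $d$. Cohort $d$ forces the purchase of a child of
$v_{d-1}$ no earlier than step $d$. Call $d$ \emph{single} if there is
exactly one purchase at depth $d$. That purchase is then a child of
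$v_{d-1}$, bought in step $d$.

In any frame, call $d\in[k,T]$ \emph{lucky} if the first node bought there at
depth $d$, with ties broken by a fixed order, is bought by the end of step
$d$ and equals $v_d$. Until the end of that step, the arrivals in the frame
depend only on $v_0,\dots,v_{d-1}$. So $d$ is lucky with probability at most
$1/k$, and the number $\Lambda$ of lucky depths has mean at most $T/k$.

Suppose that $d$ is single and not lucky. Its purchase is a node $u\ne v_d$,
and the chain for cohort $d$ starts at $u$. For $d<d'\le\min\{d+k-1,T\}$,
this chain contains a descendant of $u$ at depth $d'$. Cohort $d'$ forces the
purchase of a descendant of $v_d$ at the same depth. These nodes differ, so
$d'$ is not single. Depths that are single and not lucky are thus at least
$k$ apart, and at most $T/k$ of them lie in $[k,T]$.

It follows that every frame, late or not, is assigned cost at least
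$\rho\bigl(2(T-k+1)-T/k-\Lambda\bigr)$. The mean of this quantity is at least
$2\rho(k-1)^2$. Averaging over the coins as well,
\[
 \E[\ALG]\ge2\rho(k-1)^2m,\qquad\OPT\le(k+1)^2m.
\]
Letting $m$ grow excludes every ratio below $2\rho(k-1)^2/(k+1)^2$, whatever
the additive constant. For large $k$ this value exceeds $2\rho-\eps$.
\end{proof}

\section{Covering Applications}
\label{sec:applications}

\subsection{Graphs and rank-bounded hypergraphs}

Here a type is an edge or a hyperedge with at most $r$ vertices, and an
action buys a set of positively weighted vertices. LP rounding is an
$r$-routine. We use two recent preprints. For every $\eps>0$, minimum vertex
cover is NP-hard to approximate within $2-\eps$ in simple unweighted
graphs~\cite{openai}, and within $r-\eps$ in $r$-uniform hypergraphs for each
$r\ge4$~\cite{km}. Only the next corollary depends on them. Under the Unique
Games Conjecture, the factor $r-\eps$ was already known for every
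$r\ge2$~\cite{kr}.

\begin{corollary}
\label{cor:vc}
Let $r=2$ or $r\ge4$, and consider rank-$r$ vertex cover with the linear
penalty. No deterministic polynomial-time online algorithm has a constant
strict ratio below $r+1$, unless $\mathrm P=\mathrm{NP}$. No randomized one
has a constant strict ratio below $R_\infty(r)$, unless
$\mathrm{NP}\subseteq\mathrm{BPP}$. For graphs, these thresholds are $3$ and
$\sqrt e/(\sqrt e-1)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:equiv}, a smaller ratio gives $\adet<r$ or $\arand<r$,
respectively. In the second case, Markov's inequality and repetition give a
cover within a constant factor below $r$ with high probability. Apply the
hardness results.
\end{proof}

Lower-order improvements remain possible. On graphs with $n_0$ vertices,
Bar-Yehuda and Even~\cite{be} approximate weighted vertex cover within
$2-\Omega(\log\log n_0/\log n_0)$. Theorem~\ref{thm:levels} turns this into
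the deterministic ratio $3-\Omega(\log\log n_0/\log n_0)$.

\subsection{Approximation schemes and Steiner trees}

Weighted vertex cover on planar graphs has a polynomial-time approximation
scheme~\cite{baker}. The standard LP cannot replace it, since that LP has gap
$3/2$ on the complete graph with four vertices. In the rooted Steiner
problem, a type is a non-root vertex of a graph with positive edge costs, and
an action buys a connected subgraph containing the root. This problem has a
deterministic polynomial-time $(\ln4+\eps)$-approximation~\cite{bgrs,tz}.
Theorem~\ref{thm:levels} and the implementation in Section~\ref{sec:poly}
give the following bounds.

\begin{corollary}
With the linear penalty, planar weighted vertex cover has polynomial-time
online algorithms with strict ratios $2+\eps$ (deterministic) and
$e/(e-1)+\eps$ (randomized), for every $\eps>0$. For rooted Steiner tree, the
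corresponding ratios are below $2.39$ and $1.95$.
\end{corollary}

\section{Concluding Remarks}

With the linear penalty, the efficient competitive ratios of a covering class
are functions of its static approximation thresholds. Any further constant
improvement must therefore come from a better static algorithm.

For convex penalties a gap remains. With exact batch optimization, the worst
case over all systems and penalties lies between $2$ and $3$ for
deterministic algorithms, and between $2$ and $\sqrt e/(\sqrt e-1)$ for
randomized ones. We do not know the exact values, nor the optimal ratios for
a fixed penalty such as $x^2$.

\end{document}
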